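\documentclass[10pt,conference]{IEEEtran}
\renewcommand\thesection{\arabic{section}}
\renewcommand\thesubsection{\thesection.\arabic{subsection}}
\renewcommand\thesectiondis{\arabic{section}}
\renewcommand\thesubsectiondis{\thesectiondis.\arabic{subsection}}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\noindent{\bf Proof. }}{\hfill$\square$\par\medskip}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil #1\right\rceil}
\newcommand{\dbf}{\mathit{dbf}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\B}{\mathbf{B}}
\title{A Short Proof of the Speedup Factor of Partitioned Deadline-Monotonic Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deadline-monotonic partitioning is a greedy method for placing sporadic real-time tasks on $M$ identical processors under fixed priorities. Chen showed that its speedup factor is $3-\frac1M$ for arbitrary deadlines and $1/W(\frac12)\approx2.84306$ for constrained deadlines, where $W$ is the Lambert function. The second bound was derived through linear programming and a case analysis. This paper derives it from a one-paragraph lemma and the inequality of arithmetic and geometric means. The argument covers every fitting strategy, applies both to the exact test and to a linear-time test, and gives the smaller factor $1/W(\frac{M}{2M-1})$. We also shorten the proof of asymptotic tightness. The factor $2.84306$ was further claimed for one particular polynomial-time test, the hyperbolic bound. We show that this claim is false, and our linear-time test restores the polynomial-time guarantee.
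\end{abstract}

\section{Introduction}

A sporadic task models a computation that recurs at unpredictable but well-separated times. On one processor, the preemptive earliest-deadline-first (EDF) policy schedules such tasks optimally \cite{LL,BMR}. Many systems nevertheless give each task a fixed priority, often by the deadline-monotonic (DM) rule. The resulting loss is measured by the \emph{speedup factor}, the increase in processor speed that compensates for it. For constrained deadlines on one processor, Davis et al.\ \cite{Davis} determined this factor to be $1/W(1)\approx1.76322$. Here $W(z)$ denotes the positive solution of $xe^x=z$.

On a multiprocessor, \emph{partitioned} scheduling binds each task to one processor. Baruah and Fisher \cite{BF} proposed to place the tasks greedily in the order of their relative deadlines. With DM on each processor, Fisher, Baruah, and Baker \cite{FBB} proved the factors $4-\frac2M$ for arbitrary deadlines and $3-\frac1M$ for constrained deadlines. Chen \cite{Chen} lowered them to $3-\frac1M$ and $1/W(\frac12)\approx2.84306$, and gave asymptotically matching examples.

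The first of Chen's bounds follows from a short summation. The second takes much more work, and we know of no proof other than the original. That proof starts from the ${\bf k^2U}$ framework of Chen, Huang, and Liu \cite{k2U}, which solves a linear program by examining its extreme points. It then reuses the program with a second objective, applies two optimization lemmas, and finishes with three cases of a min-max problem.

{\bf Our Contributions:} Table~\ref{tab} compares our results with those of \cite{Chen}, whose statements we cite by their numbers in the arXiv version.
\begin{itemize}
\item We prove the constrained-deadline bound \cite[Theorem~6]{Chen} without any of these tools, and with a smaller constant for every $M$. The whole argument consists of Lemma~\ref{lem:product} and Theorem~\ref{thm:main}. The same argument gives the bound for a linear-time test.
\item We show that the corresponding statement for the hyperbolic bound \cite[Theorem~8]{Chen} is false (Theorem~\ref{thm:counter}). The polynomial-time guarantee announced in \cite{Chen} thus holds with our test in place of that one.
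\item We prove asymptotic tightness \cite[Theorem~9]{Chen} with a short rearrangement argument, which replaces the appendix of \cite{Chen}.
\end{itemize}

Several ingredients come from earlier work. The inequality in Lemma~\ref{lem:product} is essentially the one that \cite{k2U,Chen} extract from their linear program. Our contribution is its direct proof and its use as a test. That proof is a truncated form of the usual response-time iteration \cite{Audsley}, and its growth factors $1+U_i$ are familiar from the worst cases in \cite{LL,BBB,k2U}. Multiplying one inequality per processor is a step in \cite[Theorem~7]{Chen}. The task set in our tightness proof is Chen's, with small changes.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
deadlines, test & stated in \cite{Chen} & this paper\\
\hline
arbitrary, linear or exact & $3-\frac1M$ & $3-\frac1M$\\
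constrained, exact & $2.84306$ & $1/W(\frac{M}{2M-1})$\\
constrained, product & --- & $1/W(\frac{M}{2M-1})$\\
constrained, hyperbolic & $2.84306$ & $>2.857$ for large $M$\\
\hline
\end{tabular}
\caption{Speedup factors under an arbitrary fitting strategy. The last entry is a lower bound.}
\label{tab}
\end{table}

\section{System Models and Preliminary Results}

\subsection{Task and Platform Model}

The input is a set $\T=\{\tau_1,\ldots,\tau_N\}$ of independent tasks $\tau_i=(C_i,T_i,D_i)$ and a number $M$ of identical preemptive processors. Jobs of $\tau_i$ arrive at least $T_i$ apart and run one after another. Each needs up to $C_i$ units of work within $D_i$ time units of its arrival. Deadlines are \emph{constrained} if $D_i\le T_i$ for all $i$, and \emph{arbitrary} if no relation is imposed. Put $U_i=C_i/T_i$ and $\Delta_i=\max\{U_i,C_i/D_i\}$.

As in \cite{Chen}, the period $T_i=\infty$ is allowed. Such a task has a single job, and $\ceiling{t/T_i}$ is read as $1$ for $t>0$. We number the tasks so that $D_1\le\cdots\le D_N$, with ties broken arbitrarily. Under DM, a smaller index means a higher priority.

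\subsection{Problem Definition}

We seek a partition of $\T$ into $\T_1,\ldots,\T_M$ such that DM meets all deadlines of each $\T_m$ on one processor of speed $1$.

\subsection{Speedup Factors}

Call $\T$ \emph{feasible at speed $s$} if some scheduler, possibly one that migrates jobs, meets all its deadlines on $M$ processors of speed $s$. An algorithm has \emph{speedup factor} $\rho$ if it finds a partition whenever $\T$ is feasible at speed $1/\rho$.

The demand bound function \cite{BMR} is
\[
\dbf(\tau_i,t)=\max\left\{0,\floor{\frac{t-D_i}{T_i}}+1\right\}C_i .
\]
It is the work of $\tau_i$ due by time $t$ when its jobs arrive at $0,T_i,2T_i,\ldots$. For a set of tasks, $\dbf$ denotes the sum over the set. The following conditions are standard.

\begin{lemma}\label{lem:nec}
If $\T$ is feasible at speed $s$, then for all $i$ and all $t>0$,
\[
\Delta_i\le s,\qquad \dbf(\T,t)\le Mst,\qquad \sum_{j=1}^N U_j\le Ms .
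\]
\end{lemma}
\begin{pf}
By time $t$, one task can receive at most $st$ units of work, and all tasks together at most $Mst$. Hence $\dbf(\tau_i,t)\le st$ and $\dbf(\T,t)\le Mst$. Taking $t=D_i$ and letting $t\to\infty$ gives the remaining inequalities.
\end{pf}

\section{Deadline-Monotonic Partitioning}

The algorithm of \cite{BF,FBB} starts with $\T_1=\cdots=\T_M=\emptyset$. For $k=1,\ldots,N$, it applies a schedulability test to $\tau_k$ and each current set $\T_m$. It adds $\tau_k$ to one of the sets that accept it, and fails if there is none.

\subsection{Fitting Strategy}

The \emph{fitting strategy} chooses among the accepting processors. For example, first-fit takes the one of smallest index, and worst-fit takes one of least total utilization. Our upper bounds do not depend on this choice.

\subsection{Schedulability Tests for DM}

\noindent{\bf Constrained Deadline:}
By time-demand analysis (TDA) \cite{LSD,Audsley}, $\tau_k$ meets its deadlines on processor $m$ if and only if some $t\in(0,D_k]$ satisfies
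\begin{equation}\label{eq:tda}
C_k+\sum_{\tau_i\in\T_m}\ceiling{\frac{t}{T_i}}C_i\le t .
\end{equation}
The \emph{hyperbolic bound} of \cite{k2U} is the sufficient condition
\begin{equation}\label{eq:hyp}
\Big(1+\frac{C'_m}{D_k}\Big)\prod_{\tau_i\in\T_m:\,T_i<D_k}(1+U_i)\le2,
\end{equation}
where $C'_m=C_k+\sum_{\tau_i\in\T_m:\,T_i\ge D_k}C_i$. We add a third condition, which we call the \emph{product test}:
\begin{equation}\label{eq:product}
H_m\prod_{\tau_i\in\T_m}(1+U_i)\le D_k,
\end{equation}
where $H_m=C_k+\dbf(\T_m,D_k)$. Lemma~\ref{lem:product} will show that it is sufficient.

\smallskip
\noindent{\bf Arbitrary Deadline:}
The \emph{linear test}, proved sufficient in \cite{FBB}, requires both
\begin{equation}\label{eq:linear}
\frac{C_k}{D_k}+\sum_{\tau_i\in\T_m}\Big(\frac{C_i}{D_k}+U_i\Big)\le1
\ \text{ and }\
U_k+\sum_{\tau_i\in\T_m}U_i\le1 .
\end{equation}
The refinement by Bini et al.\ \cite{Bini} and the exact test by Lehoczky \cite{Leh} accept whenever the linear test does.

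\subsection{Time Complexity and Correctness}

A new task has the lowest priority on its processor and cannot delay the tasks already there. Any sufficient test therefore yields a valid partition. TDA takes pseudo-polynomial time. The product test takes $O(|\T_m|+1)$ arithmetic operations, so with it the algorithm needs $O(N(N+M))$ operations, apart from the fitting strategy.

\section{Analysis for Arbitrary-Deadline Systems}

For completeness we include the bound for arbitrary deadlines. The proof is that of \cite[Theorem~2]{Chen}, with its two cases merged.

\begin{theorem}[Chen \cite{Chen}]\label{thm:arb}
Under any fitting strategy, and with any test that accepts whenever Eq.~\eqref{eq:linear} holds, the algorithm has speedup factor $3-\frac1M$.
\end{theorem}
\begin{pf}
Let $\T$ be feasible at speed $s$, and suppose that every processor rejects $\tau_k$. Whichever half of Eq.~\eqref{eq:linear} fails on processor $m$, we have $\Delta_k+\sum_{\tau_i\in\T_m}(C_i/D_k+U_i)>1$. Sum over $m$, and use $\Delta_k\le C_k/D_k+U_k$ and $\sum_{i\le k}C_i\le\dbf(\T,D_k)$. By Lemma~\ref{lem:nec},
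\[
M<(M-1)\Delta_k+\sum_{i\le k}\Big(\frac{C_i}{D_k}+U_i\Big)\le(3M-1)s .
\]
Hence $s>1/(3-\frac1M)$.
\end{pf}

\section{Analysis for Constrained Deadlines}

From now on $D_i\le T_i$ for all tasks. We write $w=W(\frac12)\approx0.35173$. Thus $e^{-w}=2w$ and $w>\frac13$.

\subsection{Speedup Factor by TDA and by the Product Test}

The quantity $H_m$ already counts every job that can delay $\tau_k$, except for at most one job per task. We add the missing jobs one at a time, and each addition costs a factor of at most $1+U_i$.

\begin{lemma}\label{lem:product}
If the product test accepts $\tau_k$ on processor $m$, then so does TDA.
\end{lemma}
\begin{pf}
For $\tau_i\in\T_m$, write $\dbf(\tau_i,D_k)=n_iC_i$. Then $n_i\ge1$ because $D_i\le D_k$, and
\[
(n_i+1)T_i\ge n_iT_i+D_i>D_k .
\]
Start with $t=H_m$. While some unmarked $\tau_i\in\T_m$ has $T_i<t$, mark it and add $C_i$ to $t$. Since $C_i=U_iT_i\le U_it$, this step multiplies $t$ by at most $1+U_i$. By Eq.~\eqref{eq:product}, the final $t$ is at most $D_k$. For this $t$, a marked task has $\ceiling{t/T_i}\le n_i+1$, and an unmarked task has $\ceiling{t/T_i}=1\le n_i$. Therefore
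\[
C_k+\sum_{\tau_i\in\T_m}\ceiling{\frac{t}{T_i}}C_i\le H_m+\sum_{\tau_i\text{ marked}}C_i=t,
\]
which is Eq.~\eqref{eq:tda}.
\end{pf}

\begin{theorem}\label{thm:main}
For constrained deadlines, under any fitting strategy, and with either TDA or the product test, the algorithm has speedup factor
\[
\frac{1}{W\big(\frac{M}{2M-1}\big)}<\frac1{W(\frac12)}\approx2.84306 .
\]
\end{theorem}
\begin{pf}
Let $\T$ be feasible at speed $s$, and suppose that every processor rejects $\tau_k$. By Lemma~\ref{lem:product}, Eq.~\eqref{eq:product} fails for every $m$, whichever of the two tests is used. Take the geometric mean of these $M$ failed inequalities. The inequality of arithmetic and geometric means and $1+x\le e^x$ give
\[
D_k<\Big(\frac1M\sum_{m=1}^MH_m\Big)\exp\Big(\frac1M\sum_{i<k}U_i\Big).
\]
By Lemma~\ref{lem:nec}, the exponent is at most $s$, and
\[
\sum_{m=1}^MH_m=(M-1)C_k+\sum_{i\le k}\dbf(\tau_i,D_k)\le(2M-1)sD_k .
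\]
Hence $se^s>\frac{M}{2M-1}$, that is, $s>W(\frac{M}{2M-1})$.
\end{pf}

This completes the proof of the main result. For $M=1$ it gives the upper bound $1.76322$ of \cite{Davis}. For $M=2$ and $M=4$ it gives about $2.312$ and $2.579$. The rest of the section concerns lower bounds only.

\subsection{A Counterexample for the Hyperbolic Bound}

Both of our lower bounds use the following construction. Let $\B$ be a finite set of constrained-deadline tasks. Let $\tau^*=(C^*,D^*,D^*)$, where $D^*$ is at least every deadline in $\B$. For $M\ge2$, the set $\T(M)$ contains $M(M-1)$ consecutively numbered copies of $(\frac{C_i}{M-1},T_i,D_i)$ for each $\tau_i\in\B$, followed by $\tau^*$.

\begin{lemma}\label{lem:copies}
Suppose that $s\le w$ and $\dbf(\B,t)\le st$ for all $t>0$.
\begin{enumerate}
\item[(a)] Partitioned EDF schedules $\T(M)$ at speed $\max\{\frac{C^*}{D^*},\frac{sM}{M-1}\}$.
\item[(b)] If the copies are dealt evenly, so that each processor gets $M-1$ copies of each task of $\B$, then Eqs.~\eqref{eq:tda}, \eqref{eq:hyp}, and \eqref{eq:product} all accept every placement.
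\end{enumerate}
\end{lemma}
\begin{pf}
(a) Give $\tau^*$ its own processor, and give each other processor $M$ copies of each task. The demand there is $\frac{M}{M-1}\dbf(\B,t)$. EDF succeeds on a processor of speed $v$ if the demand is at most $vt$ for all $t>0$ \cite{BMR}.

(b) When a copy $\tau_k$ is placed on processor $m$, the set $\T_m\cup\{\tau_k\}$ has demand at most $wt$ for all $t$, and hence utilization at most $w$. So $C'_m\le H_m\le wD_k$, and both products are at most $e^w=\frac1{2w}$. The left side of Eq.~\eqref{eq:product} is then at most $D_k/2$, and that of Eq.~\eqref{eq:hyp} is at most $\frac{1+w}{2w}<2$. TDA accepts by Lemma~\ref{lem:product}.
\end{pf}

\begin{theorem}\label{thm:counter}
Let $\rho<\frac{20}{7}\approx2.85714$. For all sufficiently large $M$, the algorithm with the hyperbolic bound and worst-fit does not have speedup factor $\rho$.
\end{theorem}
\begin{pf}
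Take $s=0.35$, $\tau^*=(2.1,6,6)$, and
\[
\B=\{(0.7,4,4),\ (0.7,5,5),\ (0.7,20,6)\}.
\]
When all tasks of $\B$ start at time $0$ and recur as early as possible, the deadlines in $(0,20]$ are
\[
4,\ 5,\ 6,\ 8,\ 10,\ 12,\ 15,\ 16,\ 20,\ 20,
\]
and this pattern repeats with period $20$. The $j$-th deadline is thus at least $2j$, so $\dbf(\B,t)\le0.7\cdot t/2=st$. By Lemma~\ref{lem:copies}(a), $\T(M)$ is feasible at speed $\frac{0.35M}{M-1}$, which is below $1/\rho$ for large $M$.

All copies have positive utilization. By Lemma~\ref{lem:copies}(b), worst-fit therefore deals them evenly. For $\tau^*$, every processor then has $C'_m=2.1+0.7$, and the left side of Eq.~\eqref{eq:hyp} equals
\[
\frac{22}{15}\Big(1+\frac{0.175}{M-1}\Big)^{M-1}\Big(1+\frac{0.14}{M-1}\Big)^{M-1}.
\]
This tends to $\frac{22}{15}e^{0.315}$. The limit exceeds $2$, since
\[
e^{0.315}>1+0.315+\tfrac12(0.315)^2>1.364>\tfrac{15}{11}.
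\]
For large $M$, every processor rejects $\tau^*$.
\end{pf}

This contradicts \cite[Theorem~8]{Chen}. The faulty step is \cite[Corollary~3]{Chen}, which infers a lower bound on the demand from a violation of the hyperbolic condition alone. As it is applied there, it would give $H_m/D_k>e^{-0.315}>0.72$ in our example for large $M$, whereas $H_m/D_k=4.2/6=0.7$. Such a bound does follow when TDA fails, by Lemma~\ref{lem:product}. The statement of \cite[Theorem~6]{Chen} is therefore unaffected.

\subsection{Tightness Analysis}

The hard part of the tightness proof in \cite{Chen} is to bound the demand of the example at all times $t\ge1$. The next lemma does this in one step. We write $\{x\}=x-\floor{x}$.

\begin{lemma}\label{lem:frac}
Let $\frac23\le f<1$ and $g(t)=\int_f^1\{t/T\}\,dT$. Then $g(t)\ge g(1)$ for all $t\ge1$.
\end{lemma}
\begin{pf}
Let $I=[1,1/f]$, an interval of length $|I|\le\frac12$. For $0\le y\le1$, put $E_t(y)=\{x\in I:\{tx\}\le y\}$. Substituting $x=1/T$ gives
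\[
g(t)=\int_I\{tx\}\frac{dx}{x^2}=\int_0^1\int_{I\setminus E_t(y)}\frac{dx}{x^2}\,dy .
\]
Cover $I$ by $\ceiling{t/2}\le t$ intervals of length $1/t$. In each of them, $\{tx\}\le y$ holds on a set of measure $y/t$. So $E_t(y)$ has measure at most $\min\{y,|I|\}$, while $E_1(y)$ is the initial segment of $I$ of exactly this length. Since $x^{-2}$ is decreasing, its integral over $E_t(y)$ is at most its integral over $E_1(y)$. The claim follows.
\end{pf}

\begin{theorem}[Chen \cite{Chen}]\label{thm:tight}
Let $1\le\rho<1/w$. For all sufficiently large $M$, some constrained-deadline task set is schedulable by partitioned EDF at speed $1/\rho$, yet makes the algorithm fail under some fitting strategy. This holds for TDA, the hyperbolic bound, and the product test.
\end{theorem}
\begin{pf}
Put $f=2w=e^{-w}$ and $\mu=(1-f)/n$, with the integer $n$ so large that $w+2\mu\le1/\rho$. Let $T_j=f+j\mu$. The set $\B$ consists of the tasks $(\mu,T_j,T_j)$ for $j=1,\ldots,n$ and the task $(3w-1,\infty,1)$. Their execution times sum to $w$. Let $\tau^*=(w+2\mu,1,1)$.

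We first check that $\dbf(\B,t)\le wt$. For $t<1$, no task has two jobs due, so the demand is at most $\max\{0,t-f\}\le(1-f)t\le wt$. For $t\ge1$, since $\floor{t/T}$ is non-increasing in $T$,
\begin{align*}
\dbf(\B,t)&\le3w-1+\int_f^1\floor{t/T}\,dT\\
&=3w-1+wt-g(t).
\end{align*}
This is at most $wt$ by Lemma~\ref{lem:frac}, because
\[
g(1)=\int_f^1\Big(\frac1T-1\Big)dT=w-(1-f)=3w-1 .
\]
By Lemma~\ref{lem:copies}, partitioned EDF schedules $\T(M)$ at speed $1/\rho$ for large $M$, and the algorithm may deal the copies evenly.

Suppose it does so, and apply TDA to $\tau^*$ on any processor. Given $t\in(0,1]$, let $j$ be the number of periods in $\B$ that are smaller than $t$. Then $t\le f+(j+1)\mu$. The left side of Eq.~\eqref{eq:tda} is at least
\[
(w+2\mu)+w+j\mu=f+(j+2)\mu>t .
\]
So TDA rejects $\tau^*$ everywhere, and hence so do the two sufficient tests.
\end{pf}

\section{Concluding Remarks}

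The factor $2.84306$ has a simple source. If $\tau_k$ is rejected by all processors although the system is feasible at speed $s$, then the demand due by $D_k$, counting $\tau_k$ on every processor, averages at most $2sD_k$. The remaining interference inflates it by a factor whose geometric mean is at most $e^s$. Rejection thus forces $2se^s>1$. This argument also gives a linear-time test and a better bound for each fixed $M$.

We have not determined the exact factor of the hyperbolic bound. Our counterexample needs many processors and says nothing about $M=1$. Our lower bounds also rely on spreading tasks evenly, so they leave room for a better analysis of first-fit.

\end{document}
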